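\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand\CC{\mathbb{C}}\newcommand\ZZ{\mathbb{Z}}
\newcommand\Nb{\operatorname{Nb}}\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}\newcommand\Spin{\operatorname{Spin}}
\newcommand\Top{\operatorname{top}}\newcommand\Bot{\operatorname{bot}}
\newcommand\eps{\varepsilon}\newcommand\m{\mathfrak m}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}
\title{Dualizing one factor of a tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V(\lambda)$ be an irreducible module of a simply connected complex simple group $G$. We ask when $V(\lambda)\otimes V(\mu)$ and $V(\lambda)^*\otimes V(\mu)$ have the same multiplicities, up to order, for every $\mu$. Pelletier and Ressayre conjectured, and Grinberg proved, that this holds for the near-rectangular weights of $\SL_n$. For every $G\neq\SL_4$, we prove that it holds if and only if $V(\lambda)$ is self-dual or occurs in the tensor product of two irreducible modules with one-dimensional weight spaces. Outside type $A$, this means that $\lambda$ is self-dual or of level at most two. In all other cases, even the numbers of isotypic components differ for some $\mu$. The exclusion of $\SL_4$ is necessary.
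\end{abstract}

\section{Introduction}

This paper describes when a tensor product keeps its multiplicities after one factor is replaced by its dual. Let $G$ be a simply connected complex simple group, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ numbered as in Bourbaki, and highest root $\theta$. A dominant weight $\lambda=\sum a_i\varpi_i$ has {\it labels} $a_i$ and {\it level} $\ell=\langle\lambda,\theta^\vee\rangle$. Write $V(\lambda)$ for the corresponding irreducible module, $V(\lambda^*)$ for its dual, and
$$
V(\lambda)\otimes V(\mu)=\bigoplus_\nu c_{\lambda\mu}^\nu V(\nu).
$$
Coquereaux and Zuber \cite{CZ11,CZ14} showed that $\sum_\nu c_{\lambda\mu}^\nu$ and $\sum_\nu (c_{\lambda\mu}^\nu)^2$ do not change when $\lambda$ is replaced by $\lambda^*$. We say that $\lambda$ is {\it symmetric} if
$$
\forall\mu\quad\forall c\geq1\qquad \#\{\nu\,:\,c_{\lambda\mu}^\nu=c\}=\#\{\nu\,:\,c_{\lambda^*\mu}^\nu=c\},
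$$
and that $\lambda$ is {\it balanced} if it satisfies the weaker condition
$$
\forall\mu\qquad \#\{\nu\,:\,c_{\lambda\mu}^\nu\neq0\}=\#\{\nu\,:\,c_{\lambda^*\mu}^\nu\neq0\}.
$$

\noindent{\bf Problem 1.} Determine the symmetric weights and the balanced weights.

\medskip
Every weight of $\SL_3$ is symmetric \cite{CZ14}. Pelletier and Ressayre \cite{PR} conjectured that the near-rectangular weights $a\varpi_1+b\varpi_{n-1}$ of $\SL_n$ are symmetric, and stated as a weaker conjecture that they are balanced. They proved the required equalities when $\mu$ is also near-rectangular. Grinberg \cite{Gr} then proved them for all $\mu$. On the negative side, individual counterexamples are known. For instance, the weight $2\varpi_4+\varpi_5$ of $\Spin_{10}$ is not balanced: for $\mu=\varpi_4+2\varpi_5$ the two products have $31$ and $30$ isotypic components \cite{PR}. Further examples in types $A$, $D$ and $E_6$ are given in \cite{CZ17}. Our main result is the following.

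\begin{theo}\label{th:main}
Assume that $G\neq\SL_4$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\lambda$ is symmetric;
\item[(ii)] $\lambda$ is balanced;
\item[(iii)] $V(\lambda)$ is self-dual, or occurs in the tensor product of two irreducible modules all of whose weight spaces have dimension one.
\end{enumerate}
\end{theo}

Modules that are not self-dual exist only in types $A$, $D_n$ with $n$ odd, and $E_6$. In these types, a nontrivial irreducible module has one-dimensional weight spaces exactly when it is minuscule or, for $\SL_n$, a symmetric power of $\CC^n$ or of its dual \cite[Theorem~4.6.3]{Ho}. So (iii) says that $\lambda=\lambda^*$, or that $\lambda$ or $\lambda^*$ is in the following list, where $a,b\geq0$:
\begin{equation}\label{eq:list}
\begin{array}{l|l}
\SL_n & a\varpi_1+b\varpi_{n-1},\quad a\varpi_1+b\varpi_2,\quad a\varpi_1+\varpi_j,\quad \varpi_i+\varpi_j\\
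\Spin_{2n},\ n\geq5\text{ odd}& \varpi_n,\quad 2\varpi_n,\quad \varpi_1+\varpi_n\\
E_6&\varpi_1,\quad 2\varpi_1,\quad\varpi_3 .
\end{array}
\end{equation}
The first family is the one treated by Grinberg. The last two rows have a simple description.

\begin{coro}
Outside type $A$, a weight is symmetric if and only if it is balanced, if and only if it is self-dual or of level at most $2$.
\end{coro}

That (iii) implies (i) is proved in Section~\ref{sec:pos}. Most of the work lies in proving that (ii) implies (iii). For this we let some labels of $\mu$ be large, and take a finite difference in another label, at a value close to $\ell$. The result depends only on the weight spaces of $V(\lambda)$ near one face of its weight polytope. Sections~\ref{sec:gen} and~\ref{sec:cubes} turn this into computable obstructions, which are applied in Sections~\ref{sec:A}--\ref{sec:E}.

\medskip
\noindent{\bf Remark.} Theorem~\ref{th:main} is false for $\SL_4$ (see Section~\ref{sec:rel}), and we give no classification for that group.

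\section{Generalities on the number of components}\label{sec:gen}

We may assume that $G$ is simply laced, and we identify roots with coroots. Put $V=V(\lambda)$. In type $A$ we often work with $\GL_n$. We write $S^m$ for the irreducible $\SL_2$-module of dimension $m+1$ (zero if $m<0$), $x^\pm=\max(\pm x,0)$, and $[A]\in\{0,1\}$ for the truth value of $A$.

\subsection{Levi subgroups}

We use the formula of \cite{PRV}. If $X$ is a module of a connected reductive group and $\mu$ has labels $m_i$, the multiplicity of $V(\mu+\gamma)$ in $X\otimes V(\mu)$ is
\begin{equation}\label{eq:PRV}
\dim\{v\in X\text{ of weight }\gamma\,:\,e_i^{m_i+1}v=0\text{ for all }i\}.
\end{equation}
This number is zero when $\mu+\gamma$ is not dominant.

All Levi subgroups contain the maximal torus. The {\it $L$-types} of an $L$-module $X$ are the isomorphism classes of its irreducible submodules, and $\Nb_L(X)$ is their number. Given an irreducible $L$-module $U$, set
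$$
\Delta(X)=\Delta_{L,U}(X)=\Nb_L(X\otimes U^*)-\Nb_L(X\otimes U).
$$
This depends only on the set of types of $X$, and is not affected by twisting $X$ or $U$ by a character. It is additive over summands with distinct central characters, and $\Delta(X^*)=-\Delta(X)$. A module of a reductive group is called self-dual if it is so up to a twist.

\begin{lemma}\label{lem:levi}
If $\lambda$ is balanced, then $\Delta_{L,U}(V)=0$ for every Levi subgroup $L$ and every $U$.
\end{lemma}

\begin{proof}
We may assume that $L$ is standard. Let $\mu$ have the labels of $U$ on the simple roots of $L$, and the label $\ell$ elsewhere. By \eqref{eq:PRV}, $\Nb_G(V\otimes V(\mu))=\Nb_L(V\otimes U)$, and the same holds for $V^*$.
\end{proof}

\subsection{Layers}

Let $M$ be the Levi subgroup whose roots are orthogonal to $\theta$, and $\m$ its Lie algebra. The {\it layer} $V_j$ is the sum of the weight spaces of $V$ with $\langle\gamma,\theta\rangle=\ell-j$. Thus $V_0$ is the irreducible $M$-module $V_M(\lambda)$. Let $W$ be the sum of the root spaces with $\langle\beta,\theta\rangle=-1$. The parabolic Verma module induced from $V_0$ is isomorphic over $M$ to $S(W\oplus\CC f_\theta)\otimes V_0$. The module $V$ is its quotient by the submodule generated by the $V_M(\lambda-(a_i+1)\alpha_i)$, for $\alpha_i$ not a root of $M$. In particular, $V_1$ is $W\otimes V_0$ with $V_M(\lambda-\alpha_i)$ removed for each such $i$ with $a_i=0$.

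A Levi subgroup $K\subset M$ is {\it admissible} if $L=K\cdot\SL_2(\theta)$ is a Levi subgroup of $G$. Given an irreducible $K$-module $U$, let $U_m$ be an irreducible $L$-module with the labels of $U$ and the label $m$ on $\theta$. Apply \eqref{eq:PRV} to $\SL_2(\theta)$, and then the reflection $s_\theta$. We get
\begin{equation}\label{eq:peel}
\Nb_L(V\otimes U_m)=\Nb_K\big(\ker(f_\theta^{m+1})\otimes U\big).
\end{equation}
This sequence becomes constant exactly at $m=\ell$, and its last jump is $\Nb_K(V_0\otimes U)$. The same holds for a sum of modules of level $\ell$. We call the passage to the last jump {\it peeling}. If $U$ is self-dual, so is $U_m$.

\begin{lemma}\label{lem:layer}
Let $\lambda$ be balanced, $K$ admissible and $U$ an irreducible $K$-module. Then $\Delta(V_0)=0$. Moreover $\Delta(V_1)=0$, provided that $\ell\geq2$ and
\begin{equation}\label{eq:nest}
\text{every $K$-type of $f_\theta V_0$ occurs in $V_2/f_\theta V_0$.}
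\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:levi} by peeling. When $m$ goes from $\ell-1$ to $\ell-2$, the kernel in \eqref{eq:peel} loses $V_1$, and $V_2$ is replaced by a complement of $f_\theta V_0$. Distinct layers have distinct central characters. So under \eqref{eq:nest} the jump is $\Nb_K(V_1\otimes U)$, and likewise for $U^*$.
\end{proof}

In types $D$ and $E_6$, the only simple root outside $M$ is $\alpha_2$, and $W$ is a minuscule symplectic module.

\begin{lemma}\label{lem:nest}
In types $D$ and $E_6$, condition \eqref{eq:nest} holds if two labels other than $a_2$ are nonzero.
\end{lemma}

\begin{proof}
The module $V_2/f_\theta V_0$ is obtained from $S^2W\otimes V_0$ by removing a quotient of $W\otimes V_M(\lambda-\alpha_2)$ if $a_2=0$, the module $V_M(\lambda-2\alpha_2)$ if $a_2=1$, and nothing otherwise. What is removed contains $f_\theta V_0=V_M(\lambda-\theta)$ at most once. Up to a twist, $S^2W=\mathfrak{sp}(W)$ contains $[\m,\m]$. By \eqref{eq:PRV}, the multiplicity of $V_0$ in $[\m,\m]\otimes V_0$ is the number of nonzero $a_i$ with $i\neq2$.
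\end{proof}

\subsection{Corners}

Consider a Levi subgroup which is an almost direct product $\SL_3\cdot K$, and a self-dual irreducible $K$-module $U$. Index the $\SL_3$-types by their labels and write
$$
V=\bigoplus_{i+j\leq\ell}V_{\SL_3}(i,j)\otimes E(i,j),
$$
with $E(i,j)=0$ if an index is negative. Let $\delta$ be the number of triples $(i,j,\tau)$ such that $i+j=\ell$ and the $K$-type $\tau$
\begin{itemize}
\item occurs in $E(i,j)\otimes U$,
\item does not occur in $E(i-2,j+1)\otimes U$,
\item occurs in $\big(E(i-1,j-1)\oplus E(i-3,j+3)\big)\otimes U$.
\end{itemize}
Define $\delta'$ in the same way after exchanging the two arguments of $E$.

\begin{lemma}\label{lem:corner}
If $\lambda$ is balanced and $\ell\geq2$, then $\delta=\delta'$.
\end{lemma}

\begin{proof}
We compute the jump of $\Nb(V\otimes S^p\CC^3\otimes U)$ from $p=\ell-2$ to $p=\ell-1$. Fix $\tau$, and let $\Sigma$ be the set of $(i,j)$ such that $\tau$ occurs in $E(i,j)\otimes U$. By Pieri's rule, the $\SL_3$-types paired with $\tau$ are the $y+(p,0)$, where
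$$
y=(i-2r-s,\ j+r-s),\qquad (i,j)\in\Sigma,\quad 0\leq r\leq i,\quad 0\leq s\leq j,\quad r+s\leq p .
$$
We must count the $y$ whose least value of $r+s$ is $\ell-1$. Suppose that $r+s=\ell-1$.

If $r=i$, then $y_1=1-\ell$. No smaller $r+s$ gives this $y$, because $y_1\geq-r-s$ always. Such a $y$ comes from a point of $\Sigma$ of level $\ell-1$, or else from a point of level $\ell$ with $j\geq1$ and $(i+1,j-2)\notin\Sigma$. Let $A'$ be the number of points of the latter kind, and $A$ the analogous number with $i\geq1$ and $(i-2,j+1)\notin\Sigma$.

If $r<i$, then $i+j=\ell$, $(r,s)=(i-1,j)$ and $y=(2-\ell,i-1)$. This $y$ is obtained with a smaller $r+s$ exactly when $\Sigma$ contains $(i-1,j-1)$, $(i-2,j+1)$ or $(i-3,j+3)$.

The jump is therefore $\sum_\tau\big(\#\{(i,j)\in\Sigma:i+j=\ell-1\}+A+A'\big)-\delta$. For the dual of $S^p\CC^3$ we get the same sum minus $\delta'$. Now apply Lemma~\ref{lem:levi}.
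\end{proof}

In types $D$ and $E_6$ we mostly use the subgroup $\SL_3$ with simple roots $\alpha=\alpha_2$ and $\alpha'=\theta-\alpha_2$. Let $Z\supset K$ be its connected centralizer. An element $w$ of the Weyl group of $M$ exchanges $\alpha$ and $\alpha'$, hence also $E(i,j)$ and $E(j,i)$. The eigenspaces of $\alpha$ on $V_0$ are the modules $R_i=E(i,\ell-i)$, and $R_i=0$ for $i<a_2$. The $Z$-module $R=R_{a_2}$ is generated by the highest weight vector.

\begin{lemma}\label{lem:a2}
In types $D$ and $E_6$, assume that $a_2>0$ and that $R$ occurs in $E(a_2-1,\ell-a_2-1)$. Then $\delta=\Nb_K(R\otimes U)$ and $\delta'=\Nb_K(wR\otimes U)$.
\end{lemma}

\begin{proof}
Grading by $\alpha$ gives $\m=\m_{-1}\oplus\m_0\oplus\m_1$ and $W=\CC f_\alpha\oplus W_{-1}\oplus W_0\oplus\CC f_{\alpha'}$. As $Z$-modules, $W_{-1}\simeq\m_1$ and $W_0\simeq\m_{-1}\simeq\m_1^*$. Here $V_1=W\otimes V_0$, and its $\SL_3$-highest vectors form a complement of $f_\alpha V_0\oplus f_{\alpha'}V_0$. Hence, for $i+j=\ell$ and $i\geq a_2$,
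$$
E(i-2,j+1)\simeq (W_{-1}\otimes R_{i-1})\oplus (W_0\otimes R_{i-2}).
$$
This vanishes for $i=a_2$. For $i>a_2$ it contains $R_i$: the map $R_i\to\operatorname{Hom}(\m_{-1},R_{i-1})$ is injective, since $R$ is the space of $\m_{-1}$-invariants in $V_0$. This gives $\delta$, and applying $w$ gives $\delta'$.
\end{proof}

\section{Counting with cubes}\label{sec:cubes}

Let $U$ be the standard module of a factor $\GL_k$ of a Levi subgroup. Fix a type of the other factors, and let $\Sigma\subset\ZZ^k$ be the set of $\GL_k$-types paired with it in a module $X$. A {\it cube} is a set $C=\kappa+\{0,1\}^I$, with $I\subset\{1,\dots,k\}$ and $|I|\geq2$. Let $C^-$ and $C^+$ be the sets of neighbours of its lowest and of its highest vertex. An inequality in $x_i$ alone, or in $x_i-x_{i+1}$ alone, holds on $C$ as soon as it holds on $C^-$ or on $C^+$. Pieri's rule and inclusion--exclusion then show that $\Sigma$ contributes to $\Delta(X)$ the amount
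\begin{equation}\label{eq:cube}
\sum_C(-1)^{|I|-1}\big([C^-\subset\Sigma]-[C^+\subset\Sigma]\big).
\end{equation}
Indeed, the terms with $|I|=1$ cancel, since a box can be added to a dominant weight in as many ways as one can be removed. Only cubes with $|I|\geq3$ matter, as $C^-=C^+$ when $|I|=2$.

Let $l$ be a dominant weight of $\GL_{k+1}$ with labels $\mathbf c=(c_1,\dots,c_k)$, and let $\mathbf c^*$ be the reversed sequence. For $1\leq p\leq k$, let $X_p(l)$ be $\wedge^p\CC^{k+1}\otimes V(l)$ with $V(l+\varpi_p)$ removed. Let $\mathcal T_p$ consist of $\{1,\dots,p\}$ and of the subsets of $\{1,\dots,k\}$ with more than $p$ elements. For $Y\subset\{1,\dots,k\}$, set
$$
P(Y)=\prod_{i\notin Y}\big(c_i+1-[i+1\in Y]\big),\qquad Y^\circ=\{i\in Y\,:\,c_i>0\text{ or }i+1\notin Y\}.
$$
Define
$$
g_p(\mathbf c)=\sum_{Y,T}(-1)^{|T|}\Big(P(Y)\,\big[Y\setminus\{i\}\notin\mathcal T_p\text{ for all }i\in T\big]-1\Big).
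$$
The sum is over $Y\in\mathcal T_p$ with $P(Y)>0$, and over $T\subset Y^\circ$ such that $|T|\geq2$ and $(Y\setminus T)\cup\{i\}\notin\mathcal T_p$ for all $i\in T$.

\begin{prop}\label{prop:box}
For the Levi subgroup $\GL_k\times\GL_1$ and $U=\CC^k$, we have
$$\Delta(X_p(l))=g_p(\mathbf c)-g_{k+1-p}(\mathbf c^*).$$
\end{prop}

\begin{proof}
Let $B$ be the set of dominant $x\in\ZZ^k$ with $l_{i+1}\leq x_i\leq l_i+1$. Put $\Top(x)=\{i:x_i=l_i+1\}$ and $\Bot(x)=\{i:x_i=l_{i+1}\}$. For $\eta\in\{0,1\}^{k+1}$, a point $x\in B$ interlaces $l+\eta$ if and only if $\eta_i=1$ for $i\in\Top(x)$ and $\eta_{i+1}=0$ for $i\in\Bot(x)$. These conditions are compatible because $x$ is dominant. So the types of $X_p(l)$ form the set $B\setminus(B^+\cup B^-)$, where
$$
B^+=\{x:\Top(x)\in\mathcal T_p\},\qquad B^-=\{x:|\Bot(x)|>k+1-p\text{ or }\Bot(x)=\{p,\dots,k\}\}.
$$
No set $C^\pm$ contains both an $x\in B^+$ and a $y\in B^-$. Otherwise $|\Top(x)\cap\Bot(y)|\leq1$, which forces $\Top(x)=\{1,\dots,p\}$ and $\Bot(y)=\{p,\dots,k\}$, and then $\sum x_i>\sum y_i$. Hence \eqref{eq:cube} is the sum of a contribution of $B^+$ and one of $B^-$. By duality, it suffices to show that the first is $g_p(\mathbf c)$.

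If $C\subset B$ and $C^-$ meets $B^+$, so does $C^+$. We must thus sum $(-1)^{|I|-1}$ over the cubes in $B$ for which only $C^+$ meets $B^+$. Let $Y=\Top(x)$, where $x$ is the highest vertex, and let $T=Y\cap I$. Cubes with given $(Y,T)$ exist exactly when $T\subset Y^\circ$ and $P(Y)>0$. They correspond to the cells of a box with $P(Y)$ lattice points, the cell having dimension $|I\setminus T|$. The set $C^+$ meets $B^+$ if and only if either $I\neq T$ and $Y\in\mathcal T_p$, or $Y\setminus\{i\}\in\mathcal T_p$ for some $i\in T$. When it does, $C^-$ misses $B^+$ exactly under the conditions on $T$ stated above. Since a box has Euler characteristic $1$, we obtain $g_p(\mathbf c)$.
\end{proof}

We need a few values. They follow from the identity $\sum_{T\subset A,\,|T|\geq2}(-1)^{|T|}=(|A|-1)^+$. First, $g_k=0$. For $p=1$ the conditions force $T=Y\not\ni1$, so
\begin{equation}\label{eq:g1}
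g_1(\mathbf c)=\sum_{Y\subset A,\ |Y|=2}P(Y)-(|A|-1)^+,\qquad A=\{2\leq i\leq k\,:\,c_{i-1}>0\}.
\end{equation}
For $k=3$, the sets $Y=\{1,2\}$ and $Y=\{1,2,3\}$ give
\begin{equation}\label{eq:g2}
g_2(\mathbf c)=[c_1>0]\,\big(c_3+[c_2>0]\big).
\end{equation}
For $k=5$, put $s_j=\#\{i\leq j:c_i>0\}$ and $h_j=\#\{i\leq4,\ i\neq j:c_i>0\text{ or }i=j-1\}$. Then
\begin{equation}\label{eq:g3}
g_3(\mathbf c)=s_2\big((c_4+1)(c_5+1)-1\big)+\sum_{j=1}^3(c_j-1)^+h_j+(s_3-1)^+(c_5+1)+s_2c_4+\binom{s_3}2 .
\end{equation}
The five terms come, in order, from $Y=\{1,2,3\}$, $\{1,\dots,5\}\setminus\{j\}$, $\{1,2,3,4\}$, $\{1,2,3,5\}$ and $\{1,\dots,5\}$. In the last three cases $T$ must contain at least two elements of $\{1,2,3\}$, and in the last case also $|T|\geq3$.

\section{A symmetry result}\label{sec:pos}

We prove that the weights in \eqref{eq:list} are symmetric. Here $\SL_4$ is allowed. The first family is covered by \cite{Gr}. The weights $\varpi_i+\varpi_j$ of $\SL_n$, and those listed outside type $A$, have level at most $2$.

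\begin{prop}
Every weight of level at most $2$ is symmetric.
\end{prop}

\begin{proof}
Let $\mu$ have labels $m_i$. On $V$ we have $e_i^3=0$. On the $\gamma$-weight space, $e_i^2$ is injective if $\langle\gamma,\alpha_i\rangle=-2$ and zero otherwise. Let $d(\gamma)$ be the dimension of the subspace killed by the $e_j$ with $m_j=0$. By \eqref{eq:PRV} and inclusion--exclusion, for $c\geq1$,
$$
\#\{\nu:c_{\lambda\mu}^\nu=c\}=\sum_{I\subset\{i\,:\,m_i=1\}}(-1)^{|I|}\,\#\{\gamma\,:\,d(\gamma)=c,\ \langle\gamma,\alpha_i\rangle=-2\text{ for }i\in I\}.
$$
The pairing of a weight of $V$ with a root is at least $-2$. So the term of $I$ vanishes if two nodes of $I$ are adjacent. For the same reason, $e_j$ kills the weight spaces in question whenever $j$ is adjacent to $I$. Let $L$ be the Levi subgroup given by $I$ and by the nodes $j$ with $m_j=0$ not adjacent to $I$. Then the term of $I$ counts the $L$-types of multiplicity $c$ in $V$ whose labels on $I$ all equal $2$. Duality preserves this condition, so the term is the same for $V^*$.
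\end{proof}

Recall that a skew Schur polynomial $s_{\nu/\mu}$ in two variables is, as an $\SL_2$-character, that of $\bigotimes_iS^{w_i}$. Here the $w_i$ are the lengths of the intervals allowed for the parts of a partition interlacing both $\mu$ and $\nu$. Counting such intermediate partitions is also the starting point of \cite{Gr}.

\begin{prop}
The weights $a\varpi_1+b\varpi_2$ and $a\varpi_1+\varpi_j$ of $\SL_n$ are symmetric.
\end{prop}

\begin{proof}
We must show that the multiset of multiplicities is unchanged when the labels $m_1,\dots,m_{n-1}$ of $\mu$ are reversed.

Let $\lambda$ have two rows. Set $d_i=\nu_{i+1}-\mu_i$ and $t_i=d_i^+$ for $1\leq i<n$, and $t_n=0$. The lengths are $w_0=\nu_1-\mu_1-t_1$ and $w_i=m_i-u_i$, where $u_i=d_i^-+t_{i+1}$. Also $|\lambda|=\sum w_i+2\sum t_i$. So $c_{\lambda\mu}^\nu$ depends only on $\sum t_i$ and on the multiset $\{w_1,\dots,w_{n-1}\}$. For fixed $u$, the vectors $d$ correspond to the vectors $t\geq0$ with $t_n=0$ and $t_{i+1}\leq u_i$, where equality must hold whenever $t_i>0$. If no $u_i$ vanishes, then $t=0$. Otherwise the zeros of $u$ cut $t$ into independent blocks. Each block fills up from the right, so it is determined by its sum. This sum is arbitrary in the first block and zero in the last. Therefore
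$$
\sum_t z^{\sum t_i}=\frac1{1-z}\prod_s(1+z+\dots+z^s),
$$
where $s$ runs over the sums of $u$ between two consecutive zeros. This is invariant under reversal of $u$.

Now let $\lambda$ be a hook. By the Littlewood--Richardson rule, $c_{\lambda\mu}^\nu=0$ if $\nu/\mu$ contains a $2\times2$ square. Otherwise it depends only on the numbers of boxes, of nonempty rows, and of pairs of overlapping rows. Record these by $z$, $y$ and $x$. With $d=\nu-\mu\geq0$, the conditions are that $d_{i+1}\leq m_i$, or that $d_{i+1}=m_i+1$ and $d_i>0$. The generating series is thus $\operatorname{tr}(A_\infty A_{m_1}\cdots A_{m_{n-1}})$, where
$$
A_m=\begin{pmatrix}1&y(z+\dots+z^m)\\1&y(z+\dots+z^m)+xyz^{m+1}\end{pmatrix}=A_\infty+z^mN
$$
and $N$ does not depend on $m$. The trace of a word in two $2\times2$ matrices $A,B$ is a polynomial in their traces, their determinants and $\operatorname{tr}(AB)$. It is therefore unchanged by transposing $A$ and $B$, that is, by reversing the word.
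\end{proof}

\section{The case of $\SL_n$}\label{sec:A}

All weights of $\SL_3$ are in \eqref{eq:list}. Let $n\geq5$, and let $\lambda=(\lambda_1,\dots,\lambda_n)$ be balanced and not self-dual, with $\ell\geq3$. We prove by induction on $n$ that $\lambda$ or $\lambda^*$ is in \eqref{eq:list}. Put $\lambda'=(\lambda_2,\dots,\lambda_{n-1})$, so that $V_0=V(\lambda')$.

Let $\GL_3$ act on the coordinates $1,2,n$, and $\GL_{n-3}$ on the others. The $\GL_3$-types of level $\ell$ have the form $(\lambda_1,t,\lambda_n)$. They are paired with the weights $\kappa=(\kappa_2,\dots,\kappa_{n-2})$ interlacing $\lambda'$, with $t=|\lambda'|-|\kappa|$. Since the central character determines $t$, the modules $E(i\mp3,j\pm3)$ play no role. Set $u_h=\kappa_h-\lambda_{h+1}$, $v_h=\lambda_h-\kappa_h$, $u_1=a_1$ and $v_{n-1}=a_{n-1}$. Then $\kappa$ occurs in $E(i,j)$ for $(i,j)=(\sum u_h,\sum v_h)$. Let $p$ and $q$ be the numbers of nonzero $u_h$ and of nonzero $v_h$. Let $r$ be the number of maximal runs of nonzero terms in
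$$
u_1,\ v_2,\ u_2,\ \dots,\ v_{n-2},\ u_{n-2},\ v_{n-1}.
$$

\begin{lemma}\label{lem:pqr}
The multiplicities of $\kappa$ in the $\SL_3$-weight spaces $(i-2,j+1)$, $(i+1,j-2)$ and $(i-1,j-1)$ are $p$, $q$ and $pq+r$. Hence $\kappa$ occurs in $E(i-2,j+1)$ if and only if $p\geq2$, and in $E(i+1,j-2)$ if and only if $q\geq2$. If $i,j\geq1$, its multiplicity in $E(i-1,j-1)$ is $(p-1)(q-1)+r-1$.
\end{lemma}

\begin{proof}
Take $\lambda_n=0$. From right to left, the columns of $\lambda/\kappa$ form blocks of sizes $u_1,v_2,u_2,\dots$ The block $u_h$ lies in row $h$, and the block $v_h$ in rows $h-1$ and $h$. The highest tableau has columns $(1)$ and $(1,2)$. For the first weight we change $(1)$ to $(2)$ at the end of a block. For the second we change $(1,2)$ to $(1,3)$. For the third we either make one change of each kind, or change one column to $(3)$ or $(2,3)$. The last move is possible exactly at the right end of a run.
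\end{proof}

In particular, for $K=\GL_{n-3}$ and $U$ trivial,
\begin{equation}\label{eq:deltaA}
\delta=\#\{\kappa:p=1,\ r\geq2\},\qquad \delta'=\#\{\kappa:q=1,\ r\geq2\}.
\end{equation}

\subsection{Exactly one of $a_1$, $a_{n-1}$ is nonzero}\label{ss:one}

Say $a_1>0$. Unless $\lambda=a_1\varpi_1+a_2\varpi_2$, some $a_h$ with $h\geq3$ is nonzero. Then $p=1$ or $q=1$ implies $r\geq2$, and \eqref{eq:deltaA} gives $\delta=1$ and $\delta'=a_2+\dots+a_{n-2}$. By Lemma~\ref{lem:corner}, $\lambda=a_1\varpi_1+\varpi_h$.

\subsection{Both are nonzero}\label{ss:both}

The only $\kappa$ with $p=1$ is $(\lambda_3,\dots,\lambda_{n-1})$. It has $r\geq2$ and $t=\lambda_2$. The weight $(\lambda_1-1,\lambda_2+1,\lambda_n)$ is not a $\GL_3$-type, because the weight spaces with $\gamma_1+\gamma_2=\lambda_1+\lambda_2$ form the module $V(\lambda_1,\lambda_2)\otimes V(\lambda_3,\dots,\lambda_n)$. So for every Levi subgroup $K\subset\GL_{n-3}$ and every self-dual $U$, Lemma~\ref{lem:corner} reads
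$$
\Nb_K\big(V(\lambda_3,\dots,\lambda_{n-1})\otimes U\big)=\Nb_K\big(V(\lambda_2,\dots,\lambda_{n-2})\otimes U\big).
$$
These two modules thus have the same level, so $a_2=a_{n-2}$. Peeling repeatedly, we find that {\it $\lambda'$ is self-dual}.

We may now assume $a=a_1>b=a_{n-1}$. Let $s$ be the number of nonzero labels of $\lambda'$. We must show that $s=0$. The $\GL_{n-2}$-types of $V$ are the weights $\lambda'+d$, with $d=(d_2,\dots,d_{n-1})$, such that
$$
w_i=a_i-d_i^--d_{i+1}^+\geq0\qquad(1\leq i<n,\quad d_1=d_n=0).
$$
The multiplicity space is the $\SL_2$-module $\bigotimes S^{w_i}$. Note that $\sum w_i=\ell-\|d\|$, where $\|d\|=\sum|d_i|$.

Suppose that $s\geq2$. Let $F_\rho$ be the sum of the types with $\|d\|\leq\rho$ and $\|d\|\equiv\rho\pmod 2$. If $m\geq\max a_i$, then $S^h$ occurs in $S^m\otimes\bigotimes S^{w_i}$ if and only if $\sum w_i-|h-m|$ is even and nonnegative. Lemma~\ref{lem:levi}, for $\GL_{n-2}\times\GL_2$ and $\CC^{n-2}\otimes S^m$, then gives $\sum_{h\geq0}\Delta(F_{\ell-|h-m|})=0$. Both $m=\ell-b-2$ and $m=\ell-b-1$ are allowed, and subtracting yields $\Delta(F_{b+1})=0$. On the other hand, $F_{b+1}$ becomes self-dual when we add the single type $\xi=\lambda'-(b+1)\eps_{n-1}$. The types differing from $\xi$ by a root are the $s$ weights $\xi+\eps_{n-1}-\eps_i$ with $a_i>0$ and $2\leq i\leq n-2$. So \eqref{eq:cube} gives $\Delta(F_{b+1})=\sum_{h\geq2}(-1)^h\binom sh=s-1$, a contradiction.

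Suppose that $s=1$. Then $\lambda=a\varpi_1+e\varpi_j+b\varpi_{n-1}$ with $j=n/2$. Only the coordinates $d_2,d_{j+1}\geq0$ and $d_j,d_{n-1}\leq0$ can be nonzero. Take $U=\CC^{n-2}$.

If $e\geq2$, use $\GL_{n-2}\times\GL_1^2$. The points of $C^\pm$ have $1+\ell-\max\|d\|$ weights of $\GL_1^2$ in common. A cube with $|I|\geq3$ therefore contributes $|I\cap\{2,j+1\}|-|I\cap\{j,n-1\}|$. The cubes with $I=\{2,j,n-1\}$ cancel those with $I=\{2,j+1,n-1\}$. The others give
$$
\Delta(V)=\big(a(b+1)-(a+1)b\big)\binom e2\neq0 .
$$

If $e=1$, use $\GL_{n-2}\times\GL_2$. There are two cubes with $|I|\geq3$ for each $0\leq x<a$ and $0\leq y<b$. Here are the values of $(w_1,w_j,w_{n-1})$, and the numbers of common $\SL_2$-types:
$$
\begin{array}{l|l|l}
C^-&(x,1,y),\ (x+1,0,y),\ (x+1,1,y+1)&\min(x+1,y)+1\\
C^+&(x+1,0,y+1),\ (x,1,y+1),\ (x,0,y)&\min(x,y)+1\\ \hline
C^-&(x,0,y),\ (x+1,1,y),\ (x+1,0,y+1)&\min(x,y)+1\\
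C^+&(x+1,1,y+1),\ (x,0,y+1),\ (x,1,y)&\min(x,y+1)+1
\end{array}
$$
Hence $\Delta(V)=\sum_{x,y}\operatorname{sgn}(y-x)=-b(a-b)\neq0$. Both cases contradict Lemma~\ref{lem:levi}.

\subsection{Both are zero}\label{ss:none}

By Lemma~\ref{lem:layer}, $\lambda'$ is balanced. If $n\geq7$, it is in \eqref{eq:list} up to duality, by induction. If $n\leq6$, it has at most three labels. Up to duality, it remains to exclude the following five families, where $c,d,e\geq1$.

\medskip\noindent(a) $\lambda=c\varpi_2+d\varpi_3$ with $c\neq d$. Here \eqref{eq:deltaA} gives $\delta=d$ and $\delta'=c$.

\medskip\noindent(b) $\lambda=c\varpi_2+d\varpi_j$ with $c\geq2$ and $3\leq j\leq n-3$. Two labels are nonzero, so $pq+r\geq2$ for all $\kappa$. By Lemma~\ref{lem:pqr}, condition \eqref{eq:nest} holds for $K=\GL_{n-3}\times\GL_1^3$. We have $V_1=X_1(\lambda')\oplus X_{n-3}(\lambda')$, with distinct central characters. Thus $\Delta(V_1)=g_1(\mathbf c)-g_1(\mathbf c^*)$, where $\mathbf c$ lists the labels of $\lambda'$. By \eqref{eq:g1} this is $P(\{2,j\})-1\geq c-1>0$, contrary to Lemma~\ref{lem:layer}.

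\medskip\noindent(c) $n=6$ and $\lambda=c\varpi_2+e\varpi_3+d\varpi_4$ with $c\neq d$. The same argument applies, with $\Delta(V_1)=c-d$.

\medskip\noindent(d) $n\geq6$ and $\lambda=c\varpi_2+d\varpi_{n-2}$ with $c\neq d$. Write $(u;v)$ for $(u,0,\dots,0,-v)$ with $u,v\geq0$, and normalize so that $\lambda'=(c;d)$. Take $K=\GL_{n-4}\times\GL_1$ and $U$ trivial. The module $E(i,j)$ is the sum of the $V(u;v)$ with $u\leq c$, $v\leq d$ and $u-v=i-d$, and $r\geq2$ for all of them. If $i>c$, all its $K$-types occur in the summand with $u=c$. This summand has $p=2$, so there is no contribution to $\delta$.

If $1\leq i\leq c$, the $\GL_{n-4}$-types of $E(i,j)$ are the $(u;v)$ with $u\leq i$ and $v\leq d$. To find the part of $E(i-2,j+1)$ with the same central character, restrict $X_1(\lambda')=V(c,1,0,\dots,-d)\oplus V(c;d-1)$ to $\GL_{n-3}$ and remove $E(i,j)$. What remains are the weights of size $i-d$ among the $(u,1,0,\dots,-v)$ with $u\geq1$, $v\leq d$, and the $(u;v)$ with $u\geq1$, $v<d$. For $i=1$ there are none. For $i\geq2$, the $\GL_{n-4}$-types of $E(i,j)$ that they miss are $(0;d)$ and the $d+1$ types $(i;v)$. So $\delta=2(d+1)+(c-1)(d+2)=cd+2c+d$. By duality $\delta'=cd+2d+c\neq\delta$.

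\medskip\noindent(e) $n\geq7$ and $\lambda=d\varpi_3$ with $d\geq3$. Let $K$ be the torus of $\GL_k$, where $k=n-3$. A $\GL_3$-type is paired with its complement in the rectangle $(d,d,d)$. For the relevant central character, the modules $E(i,j)$, $E(i-2,j+1)$, $E(i+1,j-2)$ and $E(i-1,j-1)$ thus have highest weights
$$
(d,i),\qquad(d,i-1,1),\qquad(d-1,i+1),\qquad(d-1,i,1),
$$
when these are partitions. The last is dominated by the other three. So $\delta$ and $\delta'$ are the numbers of weights of the $\GL_k$-modules $V(d-1,1,1)$ and $V(d-1,d-1,1)$. Let $b_h$ be the coefficient of $z^h$ in $(1+z+\dots+z^{d-1})^k$. Then $\delta<b_{d+1}$ and $\delta'=b_{2d-1}$. The sequence $(b_h)$ is symmetric and unimodal, so $\delta<\delta'$ if $3d\leq k(d-1)$. The only other case is $(k,d)=(4,3)$, where $\delta=13$ and $\delta'=16$.

\medskip
This proves Theorem~\ref{th:main} in type $A$.

\medskip\noindent{\bf Remark.} Let $n=6$. Sections~\ref{ss:one} and~\ref{ss:none}, and the first paragraph of Section~\ref{ss:both}, use $\Delta_{L,U}(V)=0$ only for Levi subgroups conjugate into $\GL_3\times\GL_3$. We need this for $E_6$.

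\section{The case of $\Spin_{2n}$}\label{sec:D}

Let $n\geq5$ be odd, and let $\lambda=(\lambda_1,\dots,\lambda_n)$ be balanced and not self-dual. We may assume $\lambda_n>0$. We prove by induction on $n$ that $\ell=\lambda_1+\lambda_2\leq2$. Put $\lambda'=(\lambda_3,\dots,\lambda_n)$. Then $V_0=S^{a_1}\otimes V(\lambda')$ and $W=S^1\otimes\CC^{2n-4}$. The Levi subgroups of $M$ that do not have $\alpha_1$ as a root are admissible. In particular $\lambda'$ is balanced, by Lemma~\ref{lem:layer}.

Here $\alpha=\eps_2-\eps_3$ and $\alpha'=\eps_1+\eps_3$. The group $Z$ is the product of $\Spin_{2n-6}$ and a one-dimensional torus, and $\SL_3\cdot Z$ is a Levi subgroup. We choose $w$ to act on $\Spin_{2n-6}$ by changing the sign of the last coordinate. Both $\SL_3$ and the torus lie in the group $\Spin_6=\SL_4$ of the first three coordinates. Interlacing gives the following fact.
\begin{itemize}
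\item[$(*)$] If $l_1>l_2$ and $l_3>l_4$, the $\GL_4$-module $V(l)$ has the type $(l_1-1,y,l_4+1)$ whenever it has the type $(l_1,y,l_4)$. For a weight $(x_1,x_2,x_3)$ of $\Spin_6$, the hypothesis reads $x_2>|x_3|$.
\end{itemize}

\subsection{Weights with $a_2>0$}\label{ss:D1}

Apply $(*)$ to the $\Spin_6$-module generated by the highest weight vector. This gives the hypothesis of Lemma~\ref{lem:a2}. By Lemma~\ref{lem:corner}, the two numbers $\Nb_K(V(\lambda_4,\dots,\pm\lambda_n)\otimes U)$ agree for all $K$ and all self-dual $U$. Since $n-3$ is even, repeated peeling gives the same conclusion for the modules
$$
V(\lambda_{n-1},\pm\lambda_n)=S^{\lambda_{n-1}\mp\lambda_n}\otimes S^{\lambda_{n-1}\pm\lambda_n}
$$
of $\Spin_4$. But these have different numbers of $(\SL_2\times\GL_1)$-types. Hence $a_2=0$.

\subsection{Reduction to $a\varpi_1+c\varpi_n$}

Let $Y=\CC^{2n-4}\otimes V(\lambda')$, and let $X$ be $Y$ with its Cartan component removed. As $a_2=0$,
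\begin{equation}\label{eq:V1D}
V_1=(S^{a_1-1}\otimes Y)\oplus(S^{a_1+1}\otimes X).
\end{equation}
Suppose that $\lambda$ is not of the form $a\varpi_1+c\varpi_n$. Then Lemma~\ref{lem:nest} applies, and Lemma~\ref{lem:layer} gives $a_1\Delta(Y)+2\Delta(X)=0$. Put $r=n-2$. We reach a contradiction by showing that $\Delta(Y)=0\neq\Delta(X)$, for the Levi subgroup of type $\GL_r$ and $U=\CC^r$.

If $n=5$, then $X$ is the module $X_2$ of $\SL_4$ with labels $(a_4,a_3,a_5)$. Here $a_5>a_4$ and $(a_3,a_4)\neq(0,0)$. By \eqref{eq:g2}, $\Delta(X)$ is $a_5-a_4$ if $a_4>0$, and $-1$ otherwise. The types of $Y$ form the set $B$ from the proof of Proposition~\ref{prop:box}, minus its two extreme points. These points lie in no $C^\pm\subset B$, so $\Delta(Y)=0$.

If $n\geq7$, induction gives $\lambda'=(\frac32,\frac12,\dots,\frac12)$. Let $H=V(\frac12,\dots,\frac12)$. Then $X=\wedge^2\CC^{2r}\otimes H$, and $Y$ has the same types as $\CC^{2r}\otimes\CC^{2r}\otimes H$. Add $\frac12$ to all coordinates. By Pieri's rule, the $\GL_r$-types of $Y$ are the dominant $\nu$ of odd size with $\sum\operatorname{dist}(\nu_i,\{0,1\})\leq2$. Those of $X$ are the ones with no entry $3$ or $-2$. Apart from the parity condition, the sets $C^\pm$ with $|I|\geq3$ that occur are as follows, where $j+j'=r-3$:
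$$
\begin{array}{l|l|l|l}
\text{lowest vertex}&I&\text{sets (size of their points)}&\text{modules}\\\hline
(1,1^j,0,0^{j'},-1)&\{1,j+2,r\}&C^-\ (j+1),\quad C^+\ (j+2)&X,\ Y\\
(2,1,1^j,0,0^{j'})&\{1,2,j+3\}&C^-\ (j+4)&Y\\
(1^j,0,0^{j'},-1,-2)&\{j+1,r-1,r\}&C^+\ (j-1)&Y
\end{array}
$$
As $r$ is odd, there is one more even $j$ than odd $j$. So \eqref{eq:cube} gives $\Delta(X)=1$ and $\Delta(Y)=0$.

\subsection{The weights $a\varpi_1+c\varpi_n$}

Assume $\ell=a+c\geq3$, and put $k=c/2>0$. Consider the $\Spin_{2n-6}$-modules $Q_t=V(k,\dots,k,t)$ and $Q'_t=V(k,\dots,k,k-1,t)$, taken to be zero when the weight is not dominant. A subscript on $V(\lambda')$, $X$ or $Y$ will denote the part where the coordinate $\gamma_3$ has that value. The branching rule gives $V(\lambda')_t=Q_t$, so
$$
Y_{t+1}=Q_t\oplus Q_{t+2}\oplus(\CC^{2n-6}\otimes Q_{t+1}).
$$
Moreover $X_{k+1}=0$ and
$$
X_{t+1}=Q_t\oplus Q_{t+2}\oplus Q'_{t+1}\qquad(-k\leq t<k).
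$$
Indeed, applying $f_\alpha$ shows that $Q_t\subset X_{t+1}$ for $t<k$, and then $Q_t\subset X_{t-1}$ for $t>-k$ by symmetry. By the Gelfand--Tsetlin rule, the rest of $X=V(k,\dots,k,k-1)$ is one copy of each $Q'_t$. Inside $Y$, such a copy can only lie in $Y_t$.

The layer $V_0$ is the sum of one copy of $Q_t$ for each $0\leq h\leq a$ and $|t|\leq k$. This copy has first coordinates $(k+a-h,k+h,t)$, and lies in $E(i,j)$ with $i=k+h-t$. Let $E^\flat$ be the part of $E(i-2,j+1)$ with the same central character. By \eqref{eq:V1D}, the corresponding weight space of $V_1$ is $X_{t+1}$ if $h=0$, and $X_{t+1}\oplus Y_{t+1}$ if $h>0$. To get $E^\flat$ we remove $f_\alpha Q_t$ and, if $h>0$, also $f_{\alpha'}Q_{t+2}$. Therefore
$$
E^\flat\supset Q_t\quad(h>0,\ t<k),\qquad E^\flat=0\quad(t=k),\qquad E^\flat=Q_{t+2}\oplus Q'_{t+1}\quad(h=0,\ t<k).
$$

We claim that, whenever $i,j\geq1$, our copy of $Q_t$ occurs in $E(i-1,j-1)$. It lies in the $(\Spin_6\times\Spin_{2n-6})$-submodule $V(k+a,k,t)\otimes Q_t$, so $(*)$ proves the claim for $|t|<k$. If $|t|=k$, then $i,j\geq1$ forces $a\geq1$, and by symmetry we may take $t=k$. The $(\Spin_6\times\Spin_{2n-6})$-type $(\frac12,\frac12,-\frac12;\frac12,\dots,\frac12)$ occurs twice in $\CC^{2n}\otimes V(\varpi_n)$ and once in $V(\varpi_{n-1})$, hence once in $V(\varpi_1+\varpi_n)$. Take its Cartan product with the highest weight vector of $V(\lambda-\varpi_1-\varpi_n)$. This shows that $V$ contains $V(k+a-1,k,k-1)\otimes Q_k$. As $\GL_4$-weights, $(k+a,k,k)$ and $(k+a-1,k,k-1)$ are $(\ell,\ell,c,0)$ and $(\ell,\ell-1,c,1)$. If $(\ell,y,0)$ interlaces the first and $y<\ell$, then $(\ell-1,y,1)$ interlaces the second. The claim follows.

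The only other copy with $i\geq1$ and $Q_t\not\subset E^\flat$ has $a=0$ and $t=-k$. It does not contribute, since $j=0$ and the central character determines $t$ when $a=0$. Thus
$$
\delta=a\Nb_K(Q_k\otimes U)+\sum_t\Big(\Nb_K\big((Q_t\oplus Q_{t+2}\oplus Q'_{t+1})\otimes U\big)-\Nb_K\big((Q_{t+2}\oplus Q'_{t+1})\otimes U\big)\Big),
$$
where $-k\leq t<k$, and $t=-k$ is omitted if $a=0$. The same formula, with the modules $Q$ and $Q'$ twisted by $w$, gives $\delta'$.

If $n\geq7$, all these modules have level $c$, and peeling turns the identity $\delta=\delta'$ into the same identity for $n-2$. So let $n=5$. Then $Q_t=S^{k-t}\otimes S^{k+t}$ and $Q'_{t+1}=S^{k-t-2}\otimes S^{k+t}$, and $w$ exchanges the factors. Counting $(\SL_2\times\GL_1)$-types with $U$ trivial, we get $\delta=a(c+1)+\sum_t(k+t+1)$ and $\delta'=a+\sum_t2$. Hence
$$
\delta-\delta'=ac+\frac{c(c-3)}2\quad(a\geq1),\qquad \delta-\delta'=\binom{c-1}2\quad(a=0).
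$$
This is positive because $a+c\geq3$. The contradiction with Lemma~\ref{lem:corner} proves Theorem~\ref{th:main} in type $D$.

\section{The case of $E_6$}\label{sec:E}

Let $\lambda$ be balanced and not self-dual, and suppose that $\ell\geq3$. The group $M$ has type $A_5$, we have $W=\wedge^3\CC^6$, and $V_0$ has labels $\mathbf c=(a_1,a_3,a_4,a_5,a_6)$. Since $E_6$ has Levi subgroups of types $A_4A_1$ and $A_2A_2A_1$, the Levi subgroups of $M$ of type $A_4$, and those contained in one of type $A_2A_2$, are admissible. By Lemma~\ref{lem:layer} and the remark ending Section~\ref{sec:A},
\begin{equation}\label{eq:red}
\text{$\mathbf c$ or $\mathbf c^*$ is in the first row of \eqref{eq:list}, or else $c_1,c_5>0$ and $c_2=c_4$.}
\end{equation}

\subsection{Weights with $a_2>0$}

Here $Z=\SL_3\times\SL_3$ and $R=V_{\SL_3}(c_1,c_2)\otimes V_{\SL_3}(c_4,c_5)$, which is nontrivial. The element $w$ exchanges the two factors, and $\m_1=\CC^3\otimes(\CC^3)^*$ up to duality.

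We check the hypothesis of Lemma~\ref{lem:a2}. Put $(i,j)=(a_2,\ell-a_2)$. By Weyl's formula, $E(i-1,j-1)$ is the $\SL_3$-weight space $(i-1,j-1)$ minus the weight spaces $(i+1,j-2)$ and $(i-2,j+1)$. In the parabolic Verma module, this subtraction cancels the terms involving $f_\alpha$, $f_{\alpha'}$ or $f_\theta$, and leaves
$$
(\m_1\otimes\m_{-1}\otimes R)\oplus(S^2\m_1\otimes R_{i+1}).
$$
Let $e$ and $e'$ be the numbers of nonzero labels of the two factors of $R$. Then $R$ occurs $(1+e)(1+e')$ times in the first summand. This suffices if $a_2\geq2$. If $a_2=1$, we must remove the part of $V_M(\lambda-2\alpha)$ on which $\alpha$ has eigenvalue $i-1$. This part is a quotient of $S^3\m_1\otimes R$, and
$$
S^3\m_1=\CC\oplus(\mathfrak{sl}_3\otimes\mathfrak{sl}_3)\oplus\big(S^3\CC^3\otimes S^3(\CC^3)^*\big).
$$
So it contains $R$ at most $1+ee'+[ee'>0]<(1+e)(1+e')$ times, as required.

Apply Lemmas~\ref{lem:corner} and~\ref{lem:a2} with $K$ of type $A_1$ in the first factor of $Z$. Peeling shows that the two factors of $R$ have the same level and the same number of weights. Now $V_{\SL_3}(x,y)$ has $\binom{x+y+2}2+xy$ weights, so $\{c_1,c_2\}=\{c_4,c_5\}$. As $\mathbf c\neq\mathbf c^*$, condition \eqref{eq:red} leaves only $\mathbf c=(1,0,0,1,0)$, up to duality.

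In this case Lemma~\ref{lem:nest} applies. The components of $V_1=\wedge^3\CC^6\otimes V(2,1,1,1)$ are
$$
(3,2,2,1),\quad(3,2,1^3),\quad(3,1^5),\quad(2^4),\quad(2^3,1^2),\quad(2^2,1^4).
$$
Use $\GL_3\times\GL_1^3$ and $U=\CC^3$. The only relevant cube has
$$
C^-=\{(3,1,0),(2,2,0),(2,1,1)\},\qquad C^+=\{(3,2,0),(3,1,1),(2,2,1)\}.
$$
The weights of $\GL_1^3$ paired with $(3,1,0)$ are the $6$ weights of $V(2,2,0)$. Those paired with $(3,2,0)$ are the $7$ weights of $V(2,1,0)$. These weights are also paired with the other points of $C^-$, respectively $C^+$, as one sees by taking unions of partitions. So $\Delta(V_1)=-1$, contrary to Lemma~\ref{lem:layer}.

\subsection{Weights with $a_2=0$}

Now $V_1$ is the module $X_3$. By Proposition~\ref{prop:box}, $\Delta(V_1)=g_3(\mathbf c)-g_3(\mathbf c^*)$ for $K$ of type $A_4$. Up to duality, \eqref{eq:red} and $\ell\geq3$ leave the weights $a\varpi_1$ and the following families, where $a,b\geq1$. The values come from \eqref{eq:g3}.
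$$
\begin{array}{l|c||l|c}
\mathbf c&\Delta(V_1)&\mathbf c&\Delta(V_1)\\\hline
(a,x,y,x,b),\ a\neq b&(b-a)(2x+1)&(a,0,0,1,0)&1\\
(a,b,0,0,0)&a+b&(0,1,1,0,0)&2\\
(a,0,1,0,0)&a+1&(0,b,0,0,0),\ b\geq2&b-1
\end{array}
$$
They are all nonzero, so Lemmas~\ref{lem:layer} and~\ref{lem:nest} exclude the first five families.

For $\mathbf c=(0,b,0,0,0)$ we check \eqref{eq:nest} directly, using the description of $V_2/f_\theta V_0$ from the proof of Lemma~\ref{lem:nest}. Up to a twist, the $\GL_5$-types of $f_\theta V_0$ are the $(b,x,0,0,0)$ with $0\leq x\leq b$. Those with $x<b$ occur in $V(b+1,b-1,0,0,0,0)$. This module lies in $\mathfrak{sl}_6\otimes V_0$ and not in $W\otimes V_M(\lambda-\alpha_2)$. The type with $x=b$ occurs in $V(b,b,1,0,0,-1)$. As characters,
$$
S^2W=\operatorname{End}(\wedge^3\CC^6)-\operatorname{End}(\wedge^2\CC^6)+\operatorname{End}(\CC^6)-\CC .
$$
By Pieri's rule, $V(b,b,1,0,0,-1)$ therefore has multiplicity $3-2+1=2$ in $S^2W\otimes V_0$. It has multiplicity at most $1$ in $W\otimes V_M(\lambda-\alpha_2)$. So \eqref{eq:nest} holds, and this family is excluded too.

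\subsection{The weights $a\varpi_1$}

Let $a\geq3$. Niemann \cite[Table~1]{Ni} proved that the restriction of $V(a\varpi_1)$ to $\SL_6\times\SL_2$ is
$$
\bigoplus_{N+m=a}\ \bigoplus_{0\leq 2k\leq N}V(N-k,N-k,k,k,0,-m)\otimes S^m .
$$
We apply Lemma~\ref{lem:corner} to the Levi subgroup $\mathrm S(\GL_3\times\GL_3)\cdot\SL_2$, with $U$ trivial. The $\SL_6$-module indexed by $k$ has level $a-k$. So the $\GL_3$-types of level $a$ come from $k=0$. They are the $(N,N-u,-m)$ with $0\leq u\leq N$, paired with $V(u,0,0)\otimes S^m$. This $K$-type determines $(i,j)=(u,a-u)$.

The weight $(u,0,0)$ does not interlace $(N-1,1,1,0)$. Hence the types of level $a-1$ paired with it also come from $k=0$, and Lemma~\ref{lem:pqr} describes them. We have $p\leq1$, while $q=2$ exactly when $m>0$ and $u<N$.

If $i,j\geq1$, our $K$-type occurs in $E(i-1,j-1)$. For $m>0$ this holds because $r=2$. For $m=0$, the summand with $k=1$ contains $V(a-1,a-u,1)\otimes V(u,0,0)$ by Pieri's rule. Therefore
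$$
\delta-\delta'=\#\{(m,u)\,:\,m\geq1,\ 1\leq u<a-m\}=\binom{a-1}2>0 .
$$
This contradiction completes the proof of Theorem~\ref{th:main}. \qed

\section{Related questions}\label{sec:rel}

\subsection{In type $A_3$}

The weight $\lambda=\varpi_1+\varpi_2+2\varpi_3$ of $\SL_4$ does not satisfy (iii), yet it is symmetric. Indeed, if some label $m_i$ of $\mu$ vanishes, then $\mu$ is itself symmetric by Section~\ref{sec:pos}. Assume then that all $m_i\geq1$, and fix $c\geq1$. Let $n_J$ be the number of weights $\gamma$ at which the conditions of \eqref{eq:PRV} indexed by $J$ define a space of dimension $c$. We have
$$
n_{\{1,2,3\}}=\sum_I\sum_{J\subset I}(-1)^{|I\setminus J|}n_J .
$$
The inner sum involves only weights at which no condition indexed by $I$ is vacuous. If the conditions $i$ and $i+1$ are both non-vacuous, the coordinate $\gamma_{i+1}$ shows that $m_i+m_{i+1}+2\leq\ell=4$. So only those $I$ matter in which adjacent nodes have label $1$. The restriction of $\mu$ to any $J\subset I$ is then self-dual, and $n_J$ is the same for $\lambda$ and $\lambda^*$.

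The equivalence of (i) and (ii) is also expected to fail for $\SL_4$. Coquereaux and Zuber \cite{CZ17} observed that $\varpi_1+2\varpi_2+2\varpi_3$ is not symmetric, and their computations suggest that all weights of $\SL_4$ are balanced.

\subsection{In type $D_n$ with $n$ even}

Here duality is trivial, but one may replace it by the diagram automorphism $\sigma$ that exchanges the two spin nodes. No hidden symmetry appears. If $\sigma\lambda\neq\lambda$, the peeling argument of Section~\ref{ss:D1} provides a weight $\mu$ for which $V(\lambda)\otimes V(\mu)$ and $V(\sigma\lambda)\otimes V(\mu)$ have different numbers of isotypic components.

\end{document}
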